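\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand\bZ{\mathbf Z}
\newcommand\Si{\Sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Sextics of torus type in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus type, positive characteristic, K3 surfaces}

\begin{abstract}
Oka and Pho showed that there are 164 configurations of singularities on
irreducible complex sextics of torus type. We extend the classification to
every algebraically closed field. The list is unchanged exactly when the
characteristic is not $2$, $3$ or $5$. In characteristic $5$, seven
configurations disappear and one new configuration appears. In
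characteristics $3$ and $2$ there are 111 and 86 configurations respectively.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p\ge0$. A plane
sextic over $k$ is of \emph{torus type} if it has an equation
\begin{equation}\label{torus}
C:\quad f=f_2^3+f_3^2=0,
\end{equation}
where $f_i$ is a form of degree $i$ in $x,y,z$. We keep this decomposition
fixed and put $C_i=\{f_i=0\}$. The singular points of $C$ on $C_2\cap C_3$ are
called \emph{inner} and the others \emph{outer}. The \emph{configuration} of
$C$ is the pair formed by the list of inner types and the list of outer types.

Over $\mathbf C$, Pho \cite{Pho} treated the curves without outer
singularities, and Oka and Pho \cite{OP} proved that irreducible curves
\eqref{torus} have exactly 164 configurations. Degtyarev \cite{D1,D2} and
Akyol and Degtyarev \cite{AD} refined this to a classification up to
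equisingular deformation, again over $\mathbf C$. The closest results in
positive characteristic concern K3 surfaces. Shimada \cite{Sh1} determined the
rational double points of supersingular K3 surfaces for $p>19$, and Katsura
and Sch\"utt \cite{KS1,KS2} studied $3$-divisible sets of cusps. We know of no
earlier classification of the curves \eqref{torus} for any $p>0$.

Here we classify the configurations of irreducible sextics of torus type for
every $p$. Their numbers are as follows.
\[
\begin{array}{l|cccc}
 & p=0\text{ or }p\ge7 & p=5 & p=3 & p=2\\ \hline
\text{all singularities simple} &134&128&83&68\\
\text{with a non-simple singularity} &30&30&28&18\\ \hline
\text{total} &164&158&111&86
\end{array}
\]

In \S2 we determine the inner singularities and settle the non-simple case
for all $p$ (Theorem \ref{nonsimple}). In \S3 we prove that the complex list
is valid for all $p\ge7$ and find how it changes for $p=5$
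(Theorem \ref{large}). This is the only section that uses the complex
classification. In \S4 and \S5 we treat $p=3$ and $p=2$ by explicit normal
forms (Theorems \ref{three} and \ref{two}). The lists are collected in \S6.

\section{Inner singularities and non-simple configurations}
\subsection{Notation}
The type of a singular point is its equisingularity class. We name it after a
complex germ whose embedded resolution has the same combinatorics. Besides the
\emph{simple} types $A_n,D_n,E_6$ we shall meet
\begin{gather*}
B_{m,n}:\ y^m+x^n,\qquad C_{m,n}:\ y^m+x^n+x^2y^2,\qquad E_{13}:\ y^3+x^5y,\\
Sp_0:\ (y^2-x^3)^2+x^5y,\qquad Sp_1:\ (y^2-x^3)^2+x^3y^3 .
\end{gather*}
A reduced sextic, or its configuration, is \emph{simple} if all its singular
points are of type $A$, $D$ or $E$. In that case $\mu$ denotes the sum of
their indices. For an inner point $P$ put $\iota=I(C_2,C_3;P)$, so that
$\sum\iota=6$. The labels t$j$ and nt$j$ are those of \cite{OP}. Having a
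given configuration is a constructible condition over the prime field, so we
may enlarge $k$ freely.

If $C$ is irreducible, the genus formula gives
\begin{equation}\label{genus}
\textstyle\sum_P\delta(C,P)\le10 .
\end{equation}
In our examples the inner singularities are isolated. Such a curve is reduced,
since a multiple component would meet $C_2$. If it splits as $C'\cup C''$,
then $C'\cdot C''$ is $5$, $8$ or $9$. A unibranch point contributes $0$ to
this number, a point $A_{2j-1}$ contributes $0$ or $j$, and a point $D_4$ or
$D_7$ contributes $0$ or $2$. We call this the \emph{B\'ezout test}.

\subsection{Inner singularities}
\begin{Lemma}\label{inner}
Let $P$ be an inner point of a reduced curve \eqref{torus}.
\begin{enumerate}
\item Let $C_3$ be smooth at $P$. If $p\ne2$ or $\iota$ is odd, $P$ is
$A_{3\iota-1}$. If $p=2$ and $\iota$ is even, $P$ is $A_{2m-1}$ or $A_{2j}$
with $3\iota/2\le j<m$. Here $m=2\iota$ if $C_2$ is smooth at $P$, and
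$m=2\iota+1$ otherwise.
\item Let $C_3$ be singular at $P$. Then $P$ is $E_6$ if $\iota=2$, and $P$ is
not simple if $\iota\ge3$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Take local coordinates with $f_3=y$ and $f_2=u(x,y)$. The Newton principal
part of $f$ is $y^2+cx^{3\iota}$ with $c\ne0$, which gives the first
assertion. Let $p=2$ and let $\iota$ be even. Write the germ as
$y^2+\alpha(x)y+\beta(x)$, with $\ord\beta=3\iota$. Then
\[2\ord\alpha=I(f,f_y)=4\iota+I(f,u_y).\]
If $C_2$ is smooth at $P$, then $u_y$ is a unit. Otherwise $C_2$ has a node,
because $f$ is reduced. Then $u_y$ has linear part $c'x\ne0$ and $I(f,u_y)=2$.
So $\ord\alpha=m$. Substitutions $y\mapsto y+cx^j$ remove leading terms of
$\beta$ of even order less than $2m$. We end with $\ord\beta=2j+1<2m$, which
is $A_{2j}$, or with $\ord\beta\ge2m$, which is $A_{2m-1}$.

(2) If $C_2$ is singular at $P$, the multiplicity of $C$ is at least $4$.
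Otherwise take $f_2=y$. For $\iota=2$ the principal part is $y^3+cx^4$ with
$c\ne0$. For $\iota\ge3$ we have $f\in(y,x^2)^3$.
\end{proof}

\subsection{A trigonal normal form}\label{trig}
We project from a triple point, as Degtyarev does over $\mathbf C$ \cite{D2}.
Let $P=(0:1:0)$ be an inner point at which $C_3$ is singular and $C_2$ is
smooth. We may take $f_2=yz-\varepsilon x^2$, and $f_3$ has degree at most $1$
in $y$. In the chart $z=1$, with $u=y-\varepsilon x^2$, the curve becomes
\begin{equation}\label{T}
T:\quad u^3+(a(x)u+g(x))^2=0,\qquad \deg a\le2,\quad \deg g\le4 .
\end{equation}
The only restriction is the relation $g_4=\varepsilon a_2$ between the top
coefficients. The discriminant in $u$ is $g^3(4a^3-27g)$. The inner points in
this chart correspond to the roots of $g$, and $\iota$ is the multiplicity of
the root. The cubic is singular at such a point exactly when $\iota\ge2$ and
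$a$ vanishes there. A root $u\in k[x]$ of \eqref{T} has the form $-w^2$. Hence
\begin{equation}\label{red}
\text{\eqref{T} is reducible}\iff g=w^2(w+a)\ \text{ for some }w\in k[x].
\end{equation}

The point $P$ is $E_6$ exactly when $\deg a=2$. In that case, for $p\ne2$, the
line $z=0$ contains another singular point only if $\deg g<4$. That point is
inner, of type $A_{3\iota-1}$ with $\iota=4-\deg g$.

\subsection{Non-simple configurations}
\begin{Theorem}\label{nonsimple}
The configurations of irreducible sextics of torus type with a non-simple
inner point are those of Table 1.
\end{Theorem}
\begin{proof}
Let $P=(0:1:0)$ be such a point. First assume that $C_2$ is singular at $P$.
As $f_2$ is not a square, we may write $f_2=-xz$ and $f_3=ya(x,z)+b(x,z)$.
Then $C$ is irreducible if and only if $a\ne0$ and $a$ is prime to
$b^2-x^3z^3$. All singular points are inner, because $f_y=2af_3$ and, for
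$p=2$, $df=x^2z^2\,d(xz)$. Apart from $P$, there is one $A_2$ on each of the
lines $x=0$, $z=0$ on which $a$ does not vanish.

After blowing up $P$, the curve is parametrized by
\[x/z=s^2,\qquad z/y=a(s^2,1)/(s^3-b(s^2,1)).\]
An $m$-fold root of $a$ on $xz=0$ gives a branch $A_{2m+2}$. Any other
$m$-fold root gives two smooth branches with contact $m$ if $p\ne2$, and a
branch $A_{2m}$ if $p=2$. In each case the intersection number with the
exceptional curve is $2m$. The five possible positions of the roots of $a$
give the five configurations with a quadruple point in Table 1.

Now let $C_2$ be smooth at $P$. In \eqref{T} we have $\deg a\le1$ and
$\deg g\le3$. Regard $a,g$ as forms of degrees $1,3$ in $x,z$. Then
$f_3=af_2+g$, and $T$ extends to a curve of arithmetic genus $4$ in the total
space of $\mathcal O_{\mathbf P^1}(2)$. The substitution $y=1$,
$z=\lambda x^2$ amounts to two blow-ups and gives
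\[f/x^6=U^3+(a(1,\xi)U+g(1,\xi))^2,\qquad U=\lambda-\varepsilon,\quad\xi=\lambda x.\]
The line $z=0$ lies in $C$ exactly when $T$ contains
$(\xi,U)=(0,-\varepsilon)$, and this can be avoided by the choice of
$\varepsilon$. Then $C$ meets $z=0$ only at $P$. The strict transform of $C$
together with the last exceptional curve is locally isomorphic to $T$ together
with the fibre at infinity. So this fibre determines the type of $P$:
\[
\begin{array}{l|l|l}
\text{fibre}&\text{points of $T$ on it}&P\\ \hline
\mathrm I_0&\text{three points}&B_{3,6}\\
\mathrm I_m&\text{two points, one of them $A_{m-1}$ (smooth if $m=1$)}&C_{3,6+m}\\
\mathrm{II},\ \mathrm{III}&\text{one point: smooth, resp.\ }A_1&B_{3,7},\ E_{13}\\
\mathrm{IV},\ \mathrm{IV}^*&\text{one point: $A_2$, resp.\ }E_6&B_{3,8},\ B_{3,10}
\end{array}
\]
Any fibre can be moved to infinity, so it remains to list the fibres of the
irreducible curves $T$.

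Consider an $n$-fold zero of $g$. If $a\ne0$ there, the fibre is
$\mathrm I_{3n}$, unless $p=n=2$. If $a=0$ there, the fibre is IV for $n=1$
and $\mathrm{IV}^*$ for $n=2$, while $n=3$ makes $T$ reducible. By
\eqref{red}, the only other reducible case with $g\ne0$ has a double and a
simple zero of $g$, and it is avoided by rescaling $g$. Below, the fibres
after a semicolon are those over points with $g\neq0$.

\emph{Case $p\ne2,3$.} For $a=0$ we get $(3\mathrm{IV})$ and
$(\mathrm{IV},\mathrm{IV}^*)$. Otherwise take $a=z$, so that $g$ is a
polynomial of degree $n\in\{1,2,3\}$. An $m$-fold root of $27g-4$ gives
$\mathrm I_m$. The multiplicities of the roots of $g$ and $27g-4$ are subject
only to $\sum(m-1)\le n-1$, and $T$ is reducible exactly when both polynomials
have a double root. We obtain
\begin{gather*}
(3\mathrm I_3;3\mathrm I_1),\ (3\mathrm I_3;\mathrm I_2,\mathrm I_1),\
(3\mathrm I_3;\mathrm I_3),\ (\mathrm I_6,\mathrm I_3;3\mathrm I_1),\
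(\mathrm I_9;3\mathrm I_1),\\
(2\mathrm I_3,\mathrm{IV};2\mathrm I_1),\ (2\mathrm I_3,\mathrm{IV};\mathrm I_2),\
(\mathrm I_6,\mathrm{IV};2\mathrm I_1),\ (\mathrm I_3,\mathrm{IV}^*;\mathrm I_1).
\end{gather*}

\emph{Case $p=3$.} For $a\ne0$ the discriminant is $a^3g^3$. If $g\ne0$ at the
zero of $a$, the fibre there is III when $g'^3=a'^3g^2$ and II otherwise. The
genus allows III only if $g$ has simple zeros. We obtain
\[(3\mathrm I_3;\mathrm{II}),\ (3\mathrm I_3;\mathrm{III}),\
(\mathrm I_6,\mathrm I_3;\mathrm{II}),\ (\mathrm I_9;\mathrm{II}),\
(2\mathrm I_3,\mathrm{IV}),\ (\mathrm I_6,\mathrm{IV}),\ (\mathrm I_3,\mathrm{IV}^*).\]
For $a=0$ the general fibre is II, and $T$ is also singular over the unique
zero of $dg$. This gives $(3\mathrm{IV};\mathrm{IV})$ and
$(\mathrm{IV},\mathrm{IV}^*)$.

\emph{Case $p=2$.} The discriminant is $g^4$, so all fibres with $g\ne0$ are
$\mathrm I_0$. A double zero of $g$ with $a\ne0$ gives $A_6$ or $A_7$ by
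Lemma \ref{inner}. The other zero of $g$ gives $A_2$, so the genus leaves only
$A_6$, that is, a fibre $\mathrm I_7$.

Moving each fibre in turn to infinity, including a general one, gives Table 1.
\end{proof}

We shall see that the outer points are simple whenever the inner ones are.

\section{Configurations in characteristic $p\ge5$}
\subsection{Existing configurations}
\begin{Theorem}\label{large}
For $p\ge7$, irreducible sextics of torus type have the same 164
configurations as over $\mathbf C$. For $p=5$ they have 158 configurations.
These are obtained from the complex list by removing
\begin{align*}
&\mathrm{nt}64=[[2A_2,A_5,E_6],[A_4]],&&\mathrm{nt}83=[[3A_2,A_8],[A_1,A_4]],\\
&\mathrm{nt}104=[[A_2,A_5,A_8],[A_4]],&&\mathrm{nt}110=[[A_2,E_6,A_8],[A_3]],\\
&\mathrm{nt}118=[[2A_2,A_{11}],[A_4]],&&\mathrm{nt}139=[[A_2,A_{14}],[A_3]],\\
&\mathrm{nt}142=[[A_2,A_{14}],[A_1,A_2]]
\end{align*}
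and adding $\mathrm{nt}111=[[A_2,E_6,A_8],[A_4]]$. The last configuration has
$\mu=20$ and is realized by $y^3z^3+(x^2y+xz^2)^2=0$.
\end{Theorem}

By Theorem \ref{nonsimple} we may assume that the inner points are simple.
Table 2 reproduces the simple part of the complex list of \cite{OP}. We use
the following property of it, which can be read off from the table (see also
\cite{AD}).

\smallskip
$(*)$ Every simple complex configuration except
$\mathrm{nt}23=[[6A_2],[3A_2]]$ is obtained from one with $\mu=19$ by a
sequence of these moves:
\begin{itemize}
\item delete a vertex of the outer Dynkin diagram;
\item replace an inner $A_{3(i+j)-1}$ by inner $A_{3i-1}$ and $A_{3j-1}$;
\item replace an inner $E_6$ by an inner $A_5$, or by two inner $A_2$ and an
outer $A_1$.
\end{itemize}

\begin{Lemma}\label{cubic}
Let $p\ne2,3$, and let $C$ be reduced with simple inner points. Then the outer
points are simple and form a root subsystem of $E_6$.
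\end{Lemma}
\begin{proof}
As is classical, $C$ is the branch curve of the cubic surface
$V:w^3+3f_2w+2f_3=0$. Over an inner point, $V$ is smooth or, for $E_6$, has a
node. Over an outer point it has one singular point, with local equation
$w^2=f$. So $V$ has only isolated double points. It is therefore normal and
not a cone, and its singularities are rational double points \cite{HW}. The
exceptional curves of its minimal resolution lie in the lattice
$K^\perp\cong E_6$.
\end{proof}

\subsection{Marked K3 surfaces}
Let $p\ne2,3$. Let $X$ be a K3 surface, let $h\in\Pic X$ be nef with $h^2=2$,
and let $\Si$ be the lattice spanned by the roots in $h^\perp$. We use three
known results.

\smallskip
(K1) \cite{SD} Either $|h|$ makes $X$ the minimal resolution of a double plane
$Y:w^2=f$ branched along a simple sextic with singularities $\Si$, or
$h=2F+S$, where $F$ is a fibre and $S$ a section of an elliptic fibration. The
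second case is called \emph{unigonal}.

\smallskip
(K2) \cite{De,Og} Let $p>0$ and let $W$ be the Witt ring of $k$. The universal
deformation of $X$ has base $W[[t_1,\dots,t_{20}]]$. The locus $\Def(M)$ over
which a subgroup $M\subset\Pic X$ of rank $r$ extends is defined by $r$
equations. If $p\nmid\det M$, the Chern classes of a basis of $M$ are
independent in $H^1(X,\Omega^1)$. Then $r\le20$, and $\Def(M)$ is formally
smooth over $W$ of relative dimension $20-r$.

An \emph{arc} is a local morphism from the spectrum of $W$ or $k[[t]]$ to
$\Def(\bZ h)$. The family over an arc is an algebraic space
\cite[\S2.1]{Mau}. Its geometric generic fibre $X'$ is a K3 surface on which
$h$ is nef. Specialization is injective and Galois invariant, so it identifies
$\Pic X'$ with the group of classes that extend along the arc.

\smallskip
(K3) A complex K3 surface of Picard number $20$ is defined over a number field
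\cite{SI} and has potentially good reduction in residue characteristic
$p\ge5$ \cite{Mat}. The cokernel of the specialization map on Picard groups
has no torsion prime to $p$ \cite[Proposition 3.6]{MP}.

\smallskip
A \emph{marked surface} is a triple $(X,h,\nu)$ with $\nu\in\Pic X\setminus\Si$,
$3\nu\in\Si$ and $\nu^2=-4$. An irreducible component of $\Si$ is \emph{inner}
if it does not contain the orthogonal projection of $\nu$ to its rational
span. The other components are \emph{outer}. Let $M$ be the primitive hull of
$\bZ h\oplus\Si$. The marked surface is \emph{odd} if $[M:\bZ h\oplus\Si]$ is
odd. Over $\mathbf C$, the next lemma is essentially due to Degtyarev
\cite{D1}.

\begin{Lemma}\label{dict}
Every simple sextic \eqref{torus} gives a marked surface with the same
configuration, and every non-unigonal marked surface comes from such a sextic.
A marked surface is odd if and only if it is not unigonal and its sextic is
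irreducible.
\end{Lemma}
\begin{proof}
On $Y$ we have $(w-f_3)(w+f_3)=f_2^3$, so $\operatorname{div}(w-f_3)=3D$. The
Weil divisor $D$ avoids the outer points. It is not Cartier at an inner point,
since $w-f_3$ is not in the square of the maximal ideal. So $D$ has order $3$
in the discriminant group of each inner point. A shortest vector in such a
class has square $-2\iota/3$, both for $A_{3\iota-1}$ and for $E_6$. Hence
$D-h$ lifts to a class $\nu$ on $X$ with $\nu^2=-4$, whose projections are
these shortest vectors.

Conversely, let $(X,h,\nu)$ be non-unigonal. By Riemann--Roch $h+\nu$ is
effective. Its image $D$ on $Y$ satisfies $3D\sim3h$, so
$3D=\operatorname{div}(cw-f_3)$ for a constant $c$ and a cubic form $f_3$. If
$c=0$, then $f_3$ is a cube and $D\sim h$, contrary to $\nu\notin\Si$. So we
may take $c=1$. Taking norms shows that $f-f_3^2$ is the cube of a quadratic
form. By the first paragraph the two meanings of ``inner'' agree.

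A unigonal surface is not odd, because $F=(h-S)/2$. In the other case, oddness
means that $\operatorname{Cl}(Y)/\bZ h$ has no $2$-torsion. If $C$ is
reducible, the ramification curve over a component of degree at most $3$ gives
an element of order $2$. Suppose that $C$ is irreducible and $2B\in\bZ h$. Let
$\sigma$ be the covering involution. Since $B+\sigma B\in\bZ h$, we get
$\sigma B\sim B$. By Hilbert's Theorem 90, $B$ is equivalent to an invariant
divisor. This is a combination of pull-backs and of the ramification curve,
which has class $3h$. So $B\in\bZ h$.
\end{proof}

\subsection{A bound for $\mu$}
Let $p\ge5$. For a root lattice, let $\ell$ be the number of its components
$A_n$ with $p\mid n+1$.

\begin{Proposition}\label{bound}
Every marked surface satisfies $\rk\Si+\ell\le19$, with the following two
exceptions for $p=5$:
\begin{enumerate}
\item[(i)] it comes from a sextic with configuration $\mathrm{nt}111$;
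\item[(ii)] it is unigonal and $\Si=A_{14}\oplus A_2\oplus A_4\oplus\bZ S$.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Step 1.} This step is a Mason--Stothers argument. Consider a minimal
Weierstrass equation $w^2=u^3+(au+g)^2$, where $a,g$ are binary forms of
degrees $2,6$. An $n$-fold zero of $g$ gives $A_{3n-1}$ if $a\ne0$ there. If
$a=0$ there, it gives $A_2$ for $n=1$ and $E_6$ for $n=2$. The remaining
singular points are $A_{m-1}$, over the $m$-fold zeros of $\Delta=4a^3-27g$
with $a\ne0$. We claim that these points have $\rk+\ell\le18$, with one
exception. This is clear if $a=0$. Otherwise put
\[J=3a'g-ag'=(a\Delta'-3a'\Delta)/27,\]
regarded as a form of degree $6$. A zero of $g$ contributes at most
$2n+\ord J$ to $\rk+\ell$, and any other zero of $\Delta$ contributes at most
$\ord J$. So $\rk+\ell\le12+6$ if $J\ne0$.

If $J=0$, then $a^3/g$ is a $p$-th power, and it is not constant by
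minimality. Hence $p=5$ and, up to constants, $a=l_1^2$ and $g=l_1l_2^5$ for
independent linear forms $l_1,l_2$. The singular points are then $A_{14}$,
$A_2$ and $A_4$.

\emph{Step 2.} On a unigonal surface, $\Si$ is the sum of $\bZ S$ and the root
lattice of the fibres, and $\nu$ gives a section of order $3$. So the
fibration has an equation as in Step 1. We obtain the bound or case (ii).

For a sextic with $\ell=0$, the bound follows from (K2) applied to
$\bZ h\oplus\Si$. By Lemmas \ref{inner} and \ref{cubic}, we may now assume
that $p=5$ and that $C$ has an inner $A_{14}$ or an outer $A_4$. Then $f_2$ is
not a square, for otherwise every $\iota$ is even and every outer point is a
singular point of a cubic.

\emph{Step 3.} Let $C$ have an inner $E_6$. Use \eqref{T}, regard $g$ as a
sextic form, and put $n=4-\deg g$. The Weierstrass equation has $A_{3n+5}$ at
infinity, whereas $C$ has $E_6$ and, if $n>0$, also $A_{3n-1}$. So
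$\mu+\ell$ exceeds the quantity in Step 1 by at most $1$. In the exceptional
case $l_2=z$, and we obtain nt111. The choice $a=x^2$, $g=x$ is the curve in
Theorem \ref{large}. It is irreducible, as all its points are unibranch.

\emph{Step 4.} Let $C_3$ be smooth at all inner points. Consider
\[\omega=3f_3\,df_2-2f_2\,df_3=3\,d(f_2f_3)\in H^0(\mathbf P^2,\Omega^1(5)).\]
At an inner point, take coordinates with $f_3=y$ and $f_2=u$. Then
\[\omega=3yu_x\,dx+\gamma\,dy,\qquad\gamma=3yu_y-2u .\]
We claim that $\omega$ has isolated zeros. Suppose that it vanishes on a curve
$\Gamma$, and let $P\in\Gamma\cap C_2$. Since $C_2$ is reduced, the zeros of
$\omega$ on $C_2\setminus C_3$ are isolated. So $P$ is inner, and $\iota\ge2$.

Suppose that $C_2$ is smooth at $P$. Then $\gamma=0$ is a smooth germ, so it
equals $\Gamma$ near $P$. On it $y$ has order $\iota$, so $u_x$ has order
$\iota-1$ unless $\iota=5$. Thus $\iota=5$, the conic is smooth, and $P$ is
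the only point of $\Gamma\cap C_2$. But $I(\gamma,u)=5$ is odd, contrary to
B\'ezout's theorem.

Hence $f_2=xy$, and $\Gamma$ meets $C_2$ only at the node. There we may assume
that $f_3$ has principal part $y+cx^j$ with $c\ne0$ and $1\le j\le3$. The
partial derivatives of $xy(y+cx^j)$ are coprime unless $j=2$, when their
greatest common divisor is $y+3cx^2$. So $\Gamma$ meets the two lines with
multiplicities $1$ and $2$. Both numbers should equal $\deg\Gamma$. This
proves the claim.

Now $\omega$ has $c_2(\Omega^1(5))=13$ zeros. At an inner point the
multiplicity is
\[I(y,\gamma)+I(u_x,\gamma)\ge\iota+\dim\mathcal O/(y,u_x,u).\]
This is at least $2\iota-1$, and at least $2\iota$ if $\iota=5$. At an outer
point, $\omega$ is a unit times $d(f/f_3^2)$. So the multiplicity is at least
the Tjurina number, which is at least the index of the point and equals $5$
for $A_4$. Summing, we get $13\ge\mu-6+\ell$.
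\end{proof}

\subsection{Proof of non-existence}
Let $C$ be irreducible and simple. If $\ell=0$, then (K2) gives an arc over
$W$ in $\Def(M)$. Its generic fibre is an odd marked surface of characteristic
$0$ with the same $\Si$ and $\nu$. By Lemma \ref{dict} the configuration is in
the complex list.

Let $\ell>0$, so that $p=5$. By Proposition \ref{bound}, either the
configuration is nt111 or $\mu\le18$. This excludes nt64, nt83, nt104, nt118,
nt139 and nt142. By Lemma \ref{cubic}, an outer configuration containing $A_4$
is $[A_4]$ or $[A_1,A_4]$. So $\mu\le18$ leaves only t36 and nt$j$ for
$j=4,12,28,36,46,57,75,137,138,141$. All of these are in the complex list.

It remains to exclude nt110 for $p=5$. Use \eqref{T} at the point $E_6$, with
the outer point over $x=0$. After rescaling $a$ and $g$, the outer points
correspond to the multiple roots of $a^3-g$, and $a(0)=g(0)=1$. We have
$g=l^3m$, where $l,m$ have degree at most $1$ and constant term $1$. Since
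$m^5\equiv1\pmod{x^5}$, we get $(lm^2)^3\equiv g\pmod{x^5}$. An outer $A_3$
requires $a^3\equiv g\pmod{x^4}$, and this forces $a=lm^2$. But then
$x^5\mid a^3-g$, so the point is not $A_3$.

\subsection{Proof of existence}
\begin{Lemma}\label{deform}
Let $(X,h,\nu)$ be a marked surface of characteristic $p\ge5$ with
$\rk\Si\ge19$. Let $\Si'\subset\Si$ be a primitive root sublattice of rank at
most $18$ containing $3\nu$. Then there is a marked surface $(X',h,\nu)$ of
characteristic $p$, with $\Pic X'\subset\Pic X$, whose root lattice is $\Si'$.
\end{Lemma}
\begin{proof}
For a root sublattice $\Lambda\subset\Si$ containing $3\nu$, let $Z(\Lambda)$
be the closed fibre of $\Def(\bZ h+\bZ\nu+\Lambda)$.

Suppose that $\rk\Lambda=19$, and take an arc in $Z(\Lambda)$. By
Proposition \ref{bound}, the root lattice of its generic fibre has a
sublattice of rank $19$ with determinant prime to $p$. (In the two exceptional
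cases, replace $A_4$ by $A_3$ and $A_{14}$ by $A_{13}$.) By (K2) the arc is
constant. So $\dim Z(\Lambda)=0$.

For $\rk\Lambda\le19$ it follows that $\dim Z(\Lambda)=19-\rk\Lambda$. Indeed,
(K2) gives the lower bound, and adjoining $19-\rk\Lambda$ suitable roots, each
of which adds one equation, cuts $Z(\Lambda)$ down to a point. So some arc in
$Z(\Si')$ lies in none of the finitely many loci $Z(\Si'+\bZ r)$, where $r$ is
a root of $\Si$ outside $\Si'$. Take its generic fibre.
\end{proof}

Take a simple irreducible complex sextic of torus type with $\mu=19$. Let
$\Si_0$, $M_0$ and $\nu$ be its data from Lemma \ref{dict}, and let $X$ be the
reduction given by (K3). Table 2 shows that $p^2\nmid\det M_0$, so $M_0$ is
primitive in $\Pic X$. After reflections in $(-2)$-curves we may assume that
$h$ is nef on $X$. The roots of $\Si$ in the rational span of $\Si_0$ lie in
$M_0$, hence in $\Si_0$. So $\Si_0$ is primitive in $\Si$, and up to the Weyl
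group it is spanned by a subdiagram. In particular $(X,h,\nu)$ is a marked
surface.

\smallskip\noindent\textbf{Configurations with $\mu\le18$.}
Each move in $(*)$ is realized by a primitive root sublattice containing
$3\nu$. For an outer vertex this is clear. In $A_{3n-1}\subset\bZ^{3n}$, the
projection of $\pm\nu$ has $n$ coordinates $2/3$ and $2n$ coordinates $-1/3$,
and we divide the coordinates into two blocks of the same kind. In $E_6$ the
projection is a minuscule weight. Up to the Weyl group it lies in the span of
a subdiagram $A_5$, or in the span of the part $2A_2$ of a subdiagram
$2A_2+A_1$.

Apply Lemma \ref{deform} to the lattice $\Si'\subset\Si_0$ obtained by these
moves. The resulting surface is odd, because $M_0$ is primitive in $\Pic X$
and $\bZ h\oplus\Si_0$ has odd index in $M_0$. By Lemma \ref{dict} the
configuration exists. The remaining configuration nt23 is realized by the
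classical curve $(x^3+y^3-z^3)^2-4x^3y^3=0$.

\smallskip\noindent\textbf{Configurations with $\mu=19$.}
If $\Si=\Si_0$, then $X$ is odd and realizes the configuration. By
Proposition \ref{bound} this always happens for $p\ge7$. Let $p=5$,
$5\nmid\det\Si_0$ and $\Si\ne\Si_0$. In case (ii), $\Si_0$ omits one vertex of
$A_{14}$ and one of $A_4$. So it contains $S$, and $(h-S)/2\in M_0$, which is
impossible. In case (i), $\Si_0$ omits one vertex of $A_4$, so the
configuration is nt110 or nt113.

Thus only nt113 needs a separate construction. Let $s^2=s-2$, so that
$s\notin\mathbf F_5$, and put
\[a=1-(1+s)x+2x^2,\qquad g=(1-x)^3(1-3sx).\]
Then $a^3-g=3x^3(x-2s)^2(x+1)$, and $a$ does not vanish at $0$, $1$ or $2s$.
So the pair $(a,4g/27)$ in \eqref{T} gives $[[A_2,E_6,A_8],[A_1,A_2]]$. The
curve is irreducible by the B\'ezout test. This proves Theorem \ref{large}.
\qed

\section{Configurations in characteristic $3$}
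\subsection{Existing configurations}
\begin{Theorem}\label{three}
For $p=3$, irreducible sextics of torus type have 111 configurations: the 28
non-simple ones of Table 1 and the 83 simple ones of Table 3.
\end{Theorem}

Among them are nt48, nt76, nt84, nt121 and nt132, which do not exist over
$\mathbf C$. In this section and the next we use the differential of a form
whose degree is divisible by $p$, as in \cite{Sh2,SZ}.

Assume that the inner points are simple. Let $e$ be the number of inner $E_6$.
The numbers $\iota$ of the other inner points form a partition $\lambda$ of
$6-2e$. If $o$ is the number of odd parts of $\lambda$, then \eqref{genus}
reads
\begin{equation}\label{genus3}
\textstyle\sum_{P\text{ outer}}\delta(C,P)\le1+o/2 .
\end{equation}

\subsection{Proof of non-existence}
Let $C$ be irreducible. Since $df=2f_3\,df_3$, the outer points are critical
points of $f_3$. So are the inner points $E_6$. Put a critical point at
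$(0:0:1)$. Then $f_3\equiv zq(x,y)+c(x,y)$ modulo cubes, and $f_3$ is not a
cube. Considering the rank of $q$, we find $f_3=\Phi+L^3$ in suitable
coordinates, where $L$ is linear and $\Phi$ is one of
\[\text{(I)}\ \ xyz,\qquad\text{(II)}\ \ x^2z+xy^2,\qquad\text{(III)}\ \ x^2y .\]
At an outer point, $C$ has the local equation $\Phi+\varphi^3=0$, where
$\varphi=L-\sqrt{-f_2}$ vanishes at the point.

\smallskip
(I) There are three critical points, all nondegenerate. So the outer points
are nodes, and there are at most $3-e$ of them.

\smallskip
(II) The only critical point is $(0:0:1)$. If it is an outer point, then
$e=0$. It is $A_2$ if $\varphi_y\ne0$ there, and $A_3$ otherwise.

\smallskip
(III) The critical points form the line $x=0$. The outer points are the zeros
of the quadratic form $H=(f_2+L^2)|_{x=0}$ at which $L\ne0$. By the local
equation, a simple zero is $A_2$ and a double zero is $A_5$, except at
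$(0:0:1)$, where they are $D_4$ and $D_7$.

If $L$ does not involve $z$, then $C_3$ consists of lines through $(0:0:1)$,
and this point is not on $C$. Either there are no outer points, or the three
lines are distinct. In the latter case $e=0$, all $\iota\le2$, and the outer
configuration is $[2A_2]$ or $[A_5]$.

Otherwise take $L=z$. The inner points other than the cusp of $C_3$ are given
by the roots of $g(z)=f_2(1,-z^3,z)=\sum g_iz^i$. This is an arbitrary
polynomial of degree at most $6$ with $g_5=0$, and
\[H=g_6y^2-g_4yz+(g_2+1)z^2 .\]
If $g_6\ne0$, then $e=0$, and the outer configuration is $[2A_2]$, $[A_5]$,
$[A_2,D_4]$ or $[D_7]$. The roots of $g$ have sum $0$, so
$\lambda\ne(5,1),(3,2,1)$. If $g_6=0$, then the cusp is an inner $E_6$ and
$g_4\ne0$. The outer configuration is then $[A_2]$ or $[D_4]$.

\smallskip
Finally let $\lambda=(6)$ or $(3,3)$. The restriction of $f_3$ to the reduced
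conic $C_2$ is then the cube of a linear form. So $f_3\equiv mf_2$ modulo
cubes, with $m$ linear. The points $m=f_2=0$ are critical and are not outer.
In case (II) this leaves no outer point. In case (I) there are two such
points, so there is at most one node.

These restrictions and \eqref{genus3} leave exactly the configurations of
Table 3.

\subsection{Normal forms}
Irreducibility follows from the B\'ezout test unless we give another reason.

\smallskip\noindent\textbf{The cuspidal cubic.}
Take $f_3=x^2y+z^3$ and let $r$ be general. A general multiple $g$ of one of
\begin{gather*}
z^3(z^3-1),\qquad z^4(z^2-1),\qquad (z^2-1)^2(z^2+1),\\
(z^3-z)(z^3-r),\qquad z^2(z^4+z^2+z+r),\qquad z^6+z^4+z+r
\end{gather*}
gives the outer configuration $[2A_2]$. In the second row, $g_4\ne0$ and
$g_4^2\ne g_2g_6$, and multiplication by $g_6/(g_4^2-g_2g_6)$ gives $[A_5]$.
The polynomials
\[z^6+z^4-z^2+r,\qquad z^6-z^2+r,\qquad z^4-z^2+r\]
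give $[A_2,D_4]$, $[D_7]$ and $[D_4]$. Any quartic $g$ with $g_2\ne-1$ gives
$e=1$ and an outer $A_2$.

\smallskip\noindent\textbf{Nodes with $e\ge1$.}
In \eqref{T} take any $g$ of degree $4$ and $a=c(x-r_1)(x-r_2)$ with
$r_1\ne r_2$. This is case (I). Outer points lie only over the $r_i$. There is
one over $r_i$ exactly when $g(r_i)\ne0$ and $\psi(r_i)=a'(r_i)^3$, where
$\psi=g'^3/g^2$. The map $\psi$ is separable, since $d\psi=(g'/g)^3dg$. Put
$e-1$ of the $r_i$ at double roots of $g$ and take the others general. By the
choice of $c$ we get no node or, if $e\le2$, one node.

For two nodes, take $r_1$ general and $\psi(r_2)=-\psi(r_1)$. Among the
partitions required, the B\'ezout test fails only for $\lambda=(2,1,1)$. Put
the double root at $0$. By \eqref{red} a reducible curve has
$a=g/(tx)^2-tx$, and $a(r_1)=0$ determines $t^3$, hence $t$ and $r_2$. But
$\psi$ has at least two poles, so there is another choice of $r_2$.

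\smallskip\noindent\textbf{Outer $A_1$, $2A_1$, $A_2$, $A_3$ with $e=0$.}
For $G=\sum_{i=0}^6G_iX^i$ put $f_2=xy-z^2$ and $f_3=z^3+zq+c$, where
\[q=G_5x^2+(G_3-1)xy+G_1y^2,\qquad c=G_6x^3+G_4x^2y+G_2xy^2+G_0y^3 .\]
Then $X^3f_3(X,X^{-1},1)=G$, so the roots of $G$ give the inner points. The
point $O=(0:0:1)$ is outer, with local equation $q+c$ up to terms of order at
least $6$. Suppose that $q$ is a nonzero multiple of $(x-ty)^2$ and
$c_x(t,1)\ne0$. Then we are in case (II) and $C_3$ is smooth. The point $O$ is
$A_2$ if $c(t,1)\ne0$, and $A_3$ otherwise.

Let $G=\kappa(X+1)^5(X+1+s)$ with $\kappa s\ne0$. The condition on $q$ means
that $t^2=-1$ and $\kappa(2+s-ts)=1$. Then
\[c(t,1)=\kappa(1-t)(1-s),\qquad c_x(t,1)=\kappa s(1+t).\]
So $s=1$, $\kappa=t$ gives $A_3$, and this solution is isolated in the
$(\kappa,s)$-plane.

Let $\lambda=(k_1,\dots,k_n)$ be any partition of $6$ with $k_n=1$. Consider
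the family $G=\kappa\prod(X+r_i)^{k_i}$ with $r_1=1$. It has $n$ parameters,
and it contains the curve just found at $r_2=\dots=r_{n-1}=1$, $r_n=2$. Over a
small \'etale neighbourhood of this point, $C$ is irreducible and $C_3$ is
smooth. All outer points lie in a chart around $O$ in which the equation is
$\eta^2=\xi^2(\xi^2+\alpha\xi+\beta)$. The $n$ functions
$\alpha,\beta,r_2-1,\dots,r_{n-1}-1$ have an isolated common zero, so they
define an open map near it. We can therefore make the $r_i$ distinct and put
$(\alpha,\beta)$ in any of the loci
\[\alpha=\beta=0,\qquad\beta=0\ne\alpha,\qquad\alpha^2=4\beta\ne0,\qquad
\beta(\alpha^2-4\beta)\ne0 .\]
These give $A_3$, $A_2$, $2A_1$ and $A_1$.

For $\lambda=(4,2)$, take $G=\kappa(X+1)^4(X-t^2)^2$ with $t$ general and
$\kappa=(1-t)^{-4}$. Then $q=\kappa(1+t^2)(x-ty)^2$ and
\[c(t,1)=\kappa(t-t^3-t^4+t^6),\qquad c_x(t,1)=\kappa(1+t^2)(1-t)^3 .\]
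So $O$ is $A_2$. The discriminant of $q$ is not constant in $\kappa$. Hence we
can split $(X+1)^4$ into two double factors and keep the $A_2$ by adjusting
$\kappa$, which gives $\lambda=(2,2,2)$. For both partitions a general
$\kappa$ gives $A_1$. For $\lambda=(6)$ and $(3,3)$, take
$G=\kappa(X^3+1)(X^3\pm1)$ with $\kappa$ general. This is case (I), the cubic
is smooth, and $O$ is the only outer point.

When all parts of $\lambda$ are even, the B\'ezout test still allows two cubic
components $F_1,F_2$, each with one branch at every inner point. Both would
cut the same divisor on $C_2$ as $f_3$. We could then write $F_i=f_3+m_if_2$,
and $F_1F_2=f$ would give $f_2=-m_1^2$. So these curves are irreducible too.

Multiplying $f_2$ by a general constant in the curves with one node removes
the node. This gives the remaining configurations without outer points.

\smallskip\noindent\textbf{Three nodes.}
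For nonzero constants $a,b,c,t$ put
\[f_2=-(x+y+z)(a^2x+b^2y+c^2z),\qquad f_3=(ax+by+cz)^3-txyz .\]
The cubic is smooth, and the three coordinate vertices are outer nodes. Let
$t=(a+b+c)^3$, so that the first line is simply tangent to $C_3$ at $(1:1:1)$.
Take $(a:b:c)$ general on the conic $a^2+b^2+c^2=0$. Then the second line
passes through $(1:1:1)$. It could be tangent to $C_3$ only at
$(a^{-2}:b^{-2}:c^{-2})$, and only if $(ab+bc+ca)^3=abc(a+b+c)^3$. This
equation fails at $(1:\sqrt{-1}:0)$, hence at a general point of the conic. So
$\lambda=(3,1,1,1)$. Moving $(a:b:c)$ off the conic gives $(2,1,1,1,1)$, and
then moving $t$ gives $(1,1,1,1,1,1)$. These curves are irreducible because
irreducibility is an open condition. This proves Theorem \ref{three}. \qed

\section{Configurations in characteristic $2$}
\subsection{Existing configurations}
For $p=2$ the type of an inner point does not determine $\iota$, and we write
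$\iota$ as a superscript when necessary. Put $d=\delta-\iota$ for an inner
point.

\begin{Theorem}\label{two}
For $p=2$, irreducible sextics of torus type have 86 configurations: the 18
non-simple ones of Table 1 and 68 simple ones. The simple ones consist of
inner points from Table 4 and $n\le1$ outer nodes, subject only to the
following conditions.
\begin{enumerate}
\item $\sum\iota=6$ and $n+\sum d\le4$.
\item If a special type occurs, then $n=0$ and all other inner points are
ordinary with $\iota\le2$.
\end{enumerate}
\end{Theorem}

For example, the sextic $(xy+z^2)^3+(x^3+xy^2+yz^2)^2=0$ has a point $A_{20}$.

\subsection{Proof of non-existence}
As $f_2$ is not a square, we may take $f_2=xy+z^2$ or $f_2=xy$. Then
$df=f_2^2\,d(xy)$. So the only possible outer point is $N=(0:0:1)$, and it
requires a smooth conic. It is a node, since in that case
$f=xyf_2^2+(zf_2+f_3)^2$. The inequality in (1) is \eqref{genus}. Table 4
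lists the simple types allowed by Lemma \ref{inner} with $d\le4$. The special
types occur only at the node of $C_2$. Each line of $C_2$ then has at most two
further intersections with $C_3$, which gives (2).

\subsection{Normal forms with a smooth conic}
Let $R$ be the curve $w^2=f_2$, $w^3=f_3$. It maps bijectively and
birationally onto $C$, and
$\mathcal O_R/\mathcal O_C\cong\mathcal O/(f_2,f_3)$ locally. Hence $d$ is the
$\delta$-invariant of the corresponding point of $R$.

Let $f_2=xy+z^2$, and substitute $y=1$, $x=s^2$, $z=s+w$. A check on monomials
shows that the cubic forms correspond bijectively to the expressions
$g+g'w+(A+A'w)w^2$, where $g,A\in k[s]$ have degrees at most $6$ and $2$. So
\[R:\quad(1+A')w^3+Aw^2+g'w+g=0 .\]
The constant $A'$ is the coefficient of $z^3$ in $f_3$. Thus $N\in C$ exactly
when $A'=1$. We take $A'=1$ when a node is wanted, and otherwise $A'$ general
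unless stated. We take $\deg g=6$. The inner points correspond to the roots of
$g$, and $\iota$ is the multiplicity. At a root $r$ with $\iota\ge3$ the cubic
is smooth if $A(r)\ne0$, which we assume.

At a double root $r$, write $g=g_2(s-r)^2+g_3(s-r)^3+\cdots$ and put
$\theta^2=A(r)/g_2$. The cubic is singular there exactly when $\theta=1$. The
tangent of $R$ is $s-r=\theta w$, and $d=1$ unless the cubic terms of $R$
vanish on it. So the point is
\begin{equation}\label{theta}
E_6\ \text{ if }\theta=1,\qquad
A_7\ \text{ if }(1+\theta)(A'+g_3\theta^2)=1,\qquad A_6\ \text{ otherwise.}
\end{equation}
The constant $A'$ and the values of $A$ at any two points can be prescribed
freely.

Under condition (1), the B\'ezout test leaves two ways for $C$ to be
reducible. The first is a line through $N$ and a point $A_7$. This requires
$\theta=0$. The second is a smooth conic through two points $A_7$ or through a
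point $A_{15}$. On such a conic $w$ is the restriction of a linear form. So
the corresponding component of $R$ is the graph of a polynomial $w(s)$ of
degree at most $2$. Its slope is constant, so two points $A_7$ on it have the
same $\theta$.

\smallskip\noindent\textbf{Some $\iota$ odd, no $\iota=4$.}
There are at most two multiple roots, and $g_3\ne0$ at the double roots if the
roots are general. The equation for $A_7$ in \eqref{theta} then has three
distinct solutions. So we can prescribe the types, with $\theta\neq0$ and with
different values of $\theta$ at two points $A_7$.

\smallskip\noindent\textbf{Three points with $\iota=2$.}
Take $g=\kappa^2(s^3+1)^2$. Then $g_2=\kappa^2r$ and $g_3=0$ at each root $r$,
and
\[A'=\sum_rA(r)/r=\kappa^2\Bigl(\sum_r\theta_r\Bigr)^2.\]
So any $A'\ne0$ and any $\theta_r$ with nonzero sum can be realized. We take
$\theta=1$ for $E_6$, $\theta=1+1/A'$ for $A_7$, and $\theta$ general for
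$A_6$. In every case allowed by (1) the sum is nonzero.

\smallskip\noindent\textbf{A point with $\iota=4$.}
Let $g=s^4b(s)$ and $\tau^2=b(0)/A(0)$. The substitution $w=s^2v$ gives
\[Av^2+b+s^2\bigl((1+A')v^3+b'v\bigr)=0 .\]
This is smooth at $(0,\tau)$, and the point is $A_{12}$, if $A'\tau^2\ne b'$.
A general $A(0)$, together with \eqref{theta}, gives all configurations
containing $A_{12}$.

Otherwise $A=(b+cs^2)/\tau^2$, where $c$ and $\tau\ne0$ are arbitrary. The
substitution $v=\tau+sv_1$ gives
\[Av_1^2+c+\tau^3+\tau^2sv_1\equiv0\pmod{s^2}.\]
Put $\rho^2=(c+\tau^3)/A(0)$. The point is $A_{14}$ if
$\rho(A'\rho+\tau^2)\ne0$, and $A_{15}$ otherwise.

If $b$ has distinct roots, then $A'=b'/\tau^2$ is an arbitrary nonzero
constant. A general $c$ gives $A_{14}$, with or without a node. The choice
$A'\ne1$, $\rho=\tau^2/A'$ gives $A_{15}$. This curve is irreducible, since a
conic component would be $w=\tau s^2$ and would force $\rho=0$. If
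$b=(s-r)^2$, then $A'=0$ and $c=\theta^2r^2\tau^2$. For any $\theta$ and
general $\tau$ we get $A_{14}$, together with $E_6$ or $A_6$.

\smallskip\noindent\textbf{A point with $\iota=6$.}
For $g=s^6$ and $w=s^3v$ we get $Av^2+1+(1+A')s^3v^3=0$. Over $s=0$ this curve
is smooth if $A'\ne0$ and has an ordinary cusp if $A'=0$. This gives $A_{18}$,
with or without a node, and $A_{20}$.

\subsection{Normal forms for the special types}
Let $f_2=xy$ and
\[f_3=(x+y)(z^2+\alpha xz+\beta yz)+b_1xy^2+b_2x^2y+b_3x^3 .\]
Put $\gamma=\alpha+\beta$ and $c=1+b_1+b_2+b_3$. We assume $c\ne0$, so that
the line $x=y$ is not a component. At $N$ use the coordinates $x$ and
$\eta=f_3+x^3$, with weights $1$ and $4$. Then
\[f=\eta^2+x^5\eta+cx^8+c\gamma x^9+(\text{weight}\ge10).\]
The substitution $\eta\mapsto\eta+\sqrt c\,x^4$ and Lemma \ref{inner} show
that $N$ is $A_9$ if $\gamma^2c=1$, and $A_8^{(2)}$ otherwise.

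If $\beta\ne0$, the line $x=0$ contains two points $A_2$. If $\beta=0$, it
contains one point besides $N$, with $\iota=2$. There, with $x=s^2$, the curve
$R$ is $z^2+b_1s^2+\alpha s^2z+s^3+\dots=0$. So the point is $E_6$ if $b_1=0$,
$A_7$ if $\alpha^2b_1=1$, and $A_6$ otherwise. The line $y=0$ contains two
points $A_2$ if $\alpha\neq0$, and for $b_3=0$ it is described symmetrically.

For $\alpha\beta\gamma\ne0$ or $(\alpha,\beta)=(1,0)$ we can prescribe $b_1$
and $c$ independently. For $\alpha=\beta=b_3=0$ we can prescribe $E_6$ or
$A_6$ on each line. This gives all configurations with $A_8^{(2)}$ or $A_9$.
They are irreducible by the B\'ezout test and the condition $c\ne0$.

Finally take $f_3=yz^2+y^2z+x^3+xy^2$. Put $\eta=f_3+x^6$ and give $x,\eta$
the weights $1,8$. At $N$ we have
\[f=\eta^2+x^9\eta+x^{16}+(\text{weight}\ge20).\]
The substitution $\eta\mapsto\eta+x^8$ shows that this is $A_{16}$. The other
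singular points are two $A_2$ on $x=0$. So all configurations allowed by (1)
and (2) exist. There are 57 with ordinary types only and 11 with a special
type. This proves Theorem \ref{two}. \qed

\section{Configuration tables}
A single bracket means that there are no outer points. As in \cite{OP},
$C_{3,9}^\natural$ is a point $C_{3,9}$ with $\iota=4$. In Table 1, $\Xi$ runs
over $3A_2$, $A_2+A_5$, $A_2+E_6$, $A_8$, and $\Theta$ runs over $2A_2$,
$A_5$, $E_6$.

\begin{center}
Table 1. Non-simple configurations\\[4pt]
\begin{tabular}{|c|l|c|}\hline
$p$&configurations&number\\ \hline
all&$[\Xi,B_{3,6}]$, $[\Theta,C_{3,9}^\natural]$, $[\Theta,B_{3,8}]$,&18\\
&$[A_2,C_{3,12}]$, $[A_2,B_{3,10}]$, $[C_{3,15}]$,&\\
&$[2A_2,C_{6,6}]$, $[A_2,C_{6,9}]$, $[C_{9,9}]$, $[2A_2,B_{4,6}]$, $[A_2,Sp_1]$&\\ \hline
$\ne2,3$&$[\Xi,C_{3,7}]$, $[3A_2,C_{3,8}]$, $[3A_2,C_{3,9}]$,&12\\
&$[[3A_2,B_{3,6}],[A_i]]$, $[[2A_2,C_{3,9}^\natural],[A_i]]$ for $i=1,2$,&\\
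&$[[3A_2,C_{3,7}],[A_1]]$, $[[2A_2,B_{3,8}],[A_1]]$&\\ \hline
$3$&$[\Xi,B_{3,7}]$, $[3A_2,E_{13}]$, $[3A_2,B_{3,8}]$,&10\\
&$[[3A_2,B_{3,6}],[A_1]]$, $[[2A_2,C_{3,9}^\natural],[A_1]]$,&\\
&$[[3A_2,B_{3,7}],[A_2]]$, $[[2A_2,B_{3,8}],[A_2]]$&\\ \hline
\end{tabular}
\end{center}
For $p=2$, replace $A_5$, $C_{3,12}$, $C_{6,6}$, $C_{6,9}$, $B_{4,6}$ by
$A_6$, $C_{3,13}$, $C_{7,7}$, $C_{7,9}$, $Sp_0$ respectively.

\medskip
In Table 2 the outer configurations are all induced subdiagrams of the
diagrams shown, including the empty one. A blank entry for $p=5$ means no
change.

\begin{center}
Table 2. Simple configurations for $p\ne2,3$\\[4pt]
\begin{tabular}{|l|l|l|}\hline
inner&outer, $p=0$ or $p\ge7$&outer, $p=5$\\ \hline
$[6A_2]$&$E_6$; $A_5+A_1$; $3A_2$&\\
$[4A_2,A_5]$&$E_6$&\\
$[4A_2,E_6]$&$A_5$&\\
$[2A_2,2A_5]$&$A_4$; $2A_2$&\\
$[2A_2,A_5,E_6]$&$A_4$; $2A_2$&$A_3$; $2A_2$\\
$[3A_2,A_8]$&$D_5$; $A_4+A_1$&$D_5$\\
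$[A_2,A_5,A_8]$, $[2A_2,A_{11}]$&$A_4$&$A_3$; $A_2+A_1$\\
$[A_2,E_6,A_8]$&$A_3$; $A_2+A_1$&$A_4$, omitting $A_3$\\
$[A_2,A_{14}]$&$A_3$; $A_2+A_1$&$A_2$; $2A_1$\\
$[2A_2,2E_6]$, $[2A_8]$&$A_3$&\\
$[3A_5]$, $[2A_5,E_6]$, $[A_5,2E_6]$&$A_2$&\\
$[A_5,A_{11}]$, $[E_6,A_{11}]$, $[A_{17}]$&$A_2$&\\
$[3E_6]$&$A_1$&\\ \hline
\end{tabular}
\end{center}

\medskip
In Table 3 the inner configuration is one of the 19 in Table 2. It has $e$
points $E_6$ and $j$ points $A_2$.

\begin{center}
Table 3. Simple configurations for $p=3$\\[4pt]
\begin{tabular}{|l|l|c|}\hline
outer&inner&number\\ \hline
none&any&19\\
$[A_1]$&$e\le2$&18\\
$[2A_1]$&$e\le1$ and $j\ge1$&10\\
$[A_2]$&$e\le1$, except $[A_{17}]$ and $[2A_8]$&14\\
$[A_3]$&$e=0$ and $j\ge1$&7\\
$[2A_2]$&$e=0$ and $j\ge2$; also $[2A_8]$&6\\
$[3A_1]$, $[A_5]$&$e=0$ and $j\ge3$&$3+3$\\
$[D_4]$&$[4A_2,E_6]$&1\\
$[A_2,D_4]$, $[D_7]$&$[6A_2]$&$1+1$\\ \hline
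\end{tabular}

\bigskip
Table 4. Simple inner types for $p=2$\\[4pt]
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|l|l|}\hline
$d$&ordinary&special\\ \hline
0&$A_2^{(1)}$&\\
1&$E_6^{(2)}$, $A_6^{(2)}$, $A_8^{(3)}$&\\
2&$A_7^{(2)}$, $A_{12}^{(4)}$, $A_{14}^{(5)}$&$A_8^{(2)}$\\
3&$A_{14}^{(4)}$, $A_{18}^{(6)}$&$A_9^{(2)}$\\
4&$A_{15}^{(4)}$, $A_{20}^{(6)}$&$A_{16}^{(4)}$\\ \hline
\end{tabular}
\end{center}

\end{document}
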